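\documentclass[12pt]{elsarticle}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{enumerate}
\makeatletter
\def\ps@pprintTitle{%
 \let\@oddhead\@empty
 \let\@evenhead\@empty
 \def\@oddfoot{\centerline{\thepage}}%
 \let\@evenfoot\@oddfoot}
\makeatother

\newtheorem{thm}{Theorem}[section]
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\DeclareMathOperator{\tr}{tr}

\begin{document}
\begin{frontmatter}

\title{The Gr\"unbaum conjecture by counting positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\lambda_\K(m)$ be the largest absolute projection constant of an
$m$-dimensional space over $\K$. B.~Der\k{e}gowska and B.~Lewandowska proved
an upper bound for $\lambda_\K(m)$ which is attained whenever $\K^m$ contains
a maximal equiangular tight frame. In particular, it gives the equality
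$\lambda_\R(2)=\frac43$ conjectured by B.~Gr\"unbaum. The existing proofs of
this bound depend on a specially chosen polynomial inequality and on an
estimate of fourth moments. We give a proof which needs neither and which is
the same over both fields. The idea is that, once the weights of a tight frame
are chosen optimally, the matrix of the moduli of its inner products has at
most $d$ positive eigenvalues, where $d$ is the real dimension of the space of
self-adjoint $m\times m$ matrices. The bound then follows from two traces. The
argument starts from the definition of a projection constant and uses only
linear algebra and the Hahn--Banach theorem.
\end{abstract}
\end{frontmatter}

\section{Introduction}

Throughout, $\K$ stands for $\R$ or $\C$. Given a finite-dimensional subspace
$Y$ of a Banach space $X$ over $\K$, we write $\mathcal P(X,Y)$ for the convex
set of \textit{projections} onto $Y$, that is, of bounded linear maps
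$P\colon X\to Y$ which fix every point of $Y$. The \textit{relative} and the
\textit{absolute projection constants} of $Y$ are
$$
\lambda(Y,X):=\inf\{\|P\|:\ P\in\mathcal P(X,Y)\},\qquad
\lambda(Y):=\sup\{\lambda(Y,X):\ Y\subset X\},
$$
and the \textit{maximal absolute projection constant} is
$$
\lambda_\K(m):=\sup\{\lambda(Y):\ \dim Y=m\}.
$$
For subspaces of $\ell_\infty^N$ there is a classical estimate of K\"onig,
Lewis and Lin \cite{KLL} (see also \cite[Theorem 5]{FS}). We recall it only for
comparison.

\begin{thm}\label{KLL}
Every $m$-dimensional subspace $Y$ of $\ell_\infty^N$ satisfies
$$
\lambda(Y,\ell_\infty^N)\le\delta_{m,N}:=\frac{m+\sqrt{m(N-1)(N-m)}}{N}.
$$
\end{thm}

Let $d$ be the dimension, over $\R$, of the space of self-adjoint matrices in
$\K^{m\times m}$. Thus
$$
d=\tfrac{m(m+1)}2\quad\text{if }\K=\R,\qquad d=m^2\quad\text{if }\K=\C.
$$
K\"onig and Tomczak-Jaegermann \cite{KT} asserted that $N$ can be replaced by
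$d$, so that $\lambda_\K(m)\le\delta_{m,d}$, but an error in their argument was
found in \cite{CLe}. The case of the real plane, which is the conjecture of
Gr\"unbaum \cite{G}, was settled by Chalmers and Lewicki \cite{CL} and again by
Basso \cite{B}. The general inequality is due to Der\k{e}gowska and Lewandowska
\cite{DL}. They start from a formula of Chalmers and Lewicki \cite{CLe}, reduce
it to the case of equal weights, and adapt an inequality of Bukh and Cox
\cite{BC}. Kobos \cite{K} carried the weights through that computation and
described the cases of equality. Later proofs use Gegenbauer polynomials in the
real case (Sivashankar, Tang and Wakhare \cite{STW}, see also \cite{S}) or a
recursive Sidelnikov--Welch inequality (Der\k{e}gowska and Lewandowska
\cite{DL2}). In each of these proofs of the general bound, $|t|$ is in effect
majorized on $[-1,1]$ by an even quartic which touches it at $1/\sqrt{m+2}$ or
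$1/\sqrt{m+1}$, according to the field. The quartic term then requires an
inequality of its own.

We avoid both steps. The number $\delta_{m,N}$ is the larger root of the
equation
\begin{equation}\label{root}
(m-a)^2=(N-1)(m-a^2).
\end{equation}
For this reason it bounds the eigenvalues of every real symmetric $N\times N$
matrix $A$ with $\tr A=\tr A^2=m$. This is a standard estimate (see
\cite{WS}), and in it only the \emph{positive} eigenvalues need to be counted.
Our contribution is the observation that, at optimal weights, the relevant
matrix has at most $d$ of them, however large $N$ is. To see this we vary the
weights along linear dependencies among matrices of rank one. Such variations
were used by Kumar, Mohar, Mojallal and Pragada \cite{KMMP}, together with
Carath\'eodory's theorem, to show that $\lambda_\R(m)$ is attained in some
$\ell_\infty^N$.

We use the inner product $\langle x,y\rangle=y^*x$ on $\K^m$. Unit vectors
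$u_1,\dots,u_N\in\K^m$ form an \textit{equiangular tight frame} (ETF) if
$\sum_i u_iu_i^*=\frac Nm{\rm I}_m$ and all the numbers
$|\langle u_i,u_j\rangle|$ with $i\ne j$ are equal. For $m>1$, Gerzon's bound
(see \cite{LS}), which also comes from counting the matrices $u_iu_i^*$, gives
$N\le d$. An ETF with $N=d$ is called \textit{maximal}.

\section{Main Result}

From now on $m>1$ and $\delta:=\delta_{m,d}$. The following inequality is the
heart of the matter. The statement is known \cite{BC,DL,K}, and the point here
is its proof.

\begin{thm}\label{frame}
Suppose that $u_1,\dots,u_N\in\K^m$ and $w_1,\dots,w_N\ge0$ satisfy
\begin{equation}\label{tight}
\sum_{i=1}^N w_iu_iu_i^*={\rm I}_m .
\end{equation}
Then
$$
\sum_{i,j=1}^N w_iw_j|\langle u_i,u_j\rangle|\le\delta\sum_{i=1}^N w_i .
$$
\end{thm}

\noindent{\sc Proof.}
We may discard any zero vectors $u_i$. Put $G_{ij}:=|\langle u_i,u_j\rangle|$
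and $F(w):=w^\top Gw-\delta\sum_iw_i$, so that the claim is $F(w)\le0$. Taking
traces in \eqref{tight} gives $\sum_iw_i\|u_i\|^2=m$, hence the nonnegative
solutions $w$ of \eqref{tight} form a compact set. We may therefore assume that
$w$ maximizes $F$ on this set. After deleting the indices with $w_i=0$, we have
a maximizer for the remaining vectors whose coordinates are all positive.

The matrices $u_iu_i^*$ are self-adjoint, so the subspace
$$
H:=\Big\{h\in\R^N:\ \sum_{i=1}^N h_iu_iu_i^*=0\Big\}
$$
has codimension at most $d$. For $h\in H$ and small $s>0$, both $w+sh$ and
$w-sh$ are nonnegative solutions of \eqref{tight}. By maximality,
$$
2s^2\,h^\top Gh=F(w+sh)+F(w-sh)-2F(w)\le0 .
$$
Let $D:={\rm diag}(\sqrt{w_1},\dots,\sqrt{w_N})$ and $A:=DGD$. The quadratic
form of the real symmetric matrix $A$ is nonpositive on $D^{-1}H$, a subspace
of codimension at most $d$. Consequently, \emph{$A$ has at most $d$ positive
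eigenvalues}, counted with multiplicity. List them as
$a_1\ge\dots\ge a_d\ge0$, adding zeros if necessary. By \eqref{tight},
\begin{align*}
\sum_{k=1}^d a_k&\ge\tr A=\sum_{i=1}^Nw_i\|u_i\|^2=m,\\
\sum_{k=1}^d a_k^2&\le\tr A^2
=\sum_{i=1}^Nw_i\sum_{j=1}^Nw_j|\langle u_i,u_j\rangle|^2
=\sum_{i=1}^Nw_i\|u_i\|^2=m.
\end{align*}
In particular $a_1\le m$, and the Cauchy--Schwarz inequality yields
$$
(m-a_1)^2\le(a_2+\dots+a_d)^2\le(d-1)(m-a_1^2).
$$
Comparing with \eqref{root}, we get $a_1\le\delta$. Finally, for
$t:=(\sqrt{w_1},\dots,\sqrt{w_N})^\top$ we have
$w^\top Gw=t^\top At\le a_1\|t\|^2\le\delta\sum_iw_i$.
\hfill$\square$

\bigskip
Next we pass from frames to projections. The duality behind this step is the
one used in \cite{KT}, \cite{CLe} and \cite[Appendix A]{FS}. Only one direction
of it is needed, and we prove that direction directly in $X$.

\begin{thm}\label{proj}
Let $Y$ be an $m$-dimensional subspace of a Banach space $X$, and let
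$f_1,\dots,f_N\in X^*$ be functionals of norm at most $1$ which separate the
points of $Y$. For every $\varepsilon>0$ there is $P\in\mathcal P(X,Y)$ such
that $\|f_i\circ P\|<\delta+\varepsilon$ for all $i$.
\end{thm}

\noindent{\sc Proof.}
Take any $w_1,\dots,w_N>0$. Equip $Y$ with the inner product
$\langle y,z\rangle:=\sum_iw_if_i(y)\overline{f_i(z)}$ and identify it with
$\K^m$ by means of an orthonormal basis. Choose $u_i\in Y$ so that
$f_i(y)=\langle y,u_i\rangle$ on $Y$. The definition of the inner product now
says that $y=\sum_iw_i\langle y,u_i\rangle u_i$ for all $y\in Y$. This is
\eqref{tight}, and it shows that
$$
P_wx:=\sum_{j=1}^Nw_jf_j(x)\,u_j\qquad(x\in X)
$$
is a projection onto $Y$. Since
$f_i\circ P_w=\sum_jw_j\langle u_j,u_i\rangle f_j$, Theorem \ref{frame} gives
\begin{equation}\label{average}
\sum_{i=1}^Nw_i\|f_i\circ P_w\|
\le\sum_{i,j=1}^Nw_iw_j|\langle u_i,u_j\rangle|\le\delta\sum_{i=1}^Nw_i .
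\end{equation}

If the required $P$ does not exist, then the nonempty convex set
$$
\big\{z\in\R^N:\ \text{for some }P\in\mathcal P(X,Y),\
z_i\ge\|f_i\circ P\|\text{ for all }i\big\}
$$
is disjoint from $(-\infty,\delta+\varepsilon)^N$. Separate the two sets by a
nonzero $v\in\R^N$, taken to be bounded above, as a functional, on the second
one. Then all $v_i\ge0$, and after normalizing so that $\sum_iv_i=1$ we have
$$
\sum_{i=1}^Nv_i\|f_i\circ P\|\ge\delta+\varepsilon
\qquad\text{for every }P\in\mathcal P(X,Y).
$$
Applying this to $P_w$ with $w_i:=v_i+\eta$, where $\eta>0$, and using
\eqref{average}, we obtain $\delta+\varepsilon\le\delta(1+N\eta)$. This is
false for small $\eta$.
\hfill$\square$

\bigskip
We can now deduce the theorem of Der\k{e}gowska and Lewandowska
\cite[Theorem 2.3]{DL}. The equality case is known from \cite{KLL,FS}, and we
include the usual trace argument for completeness.

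\begin{thm}\label{main}
For every $m>1$,
\begin{enumerate}[i)]
\item $\lambda_\R(m)\le\delta_{m,\frac{m(m+1)}2}
      =\frac2{m+1}\left(1+\frac{m-1}2\sqrt{m+2}\right)$,
\item $\lambda_\C(m)\le\delta_{m,m^2}
      =\frac1m\left(1+(m-1)\sqrt{m+1}\right)$.
\end{enumerate}
If $\K^m$ contains a maximal ETF, then the corresponding bound is attained.
\end{thm}

\noindent{\sc Proof.}
The closed forms follow by substituting the two values of $d$ into
$\delta_{m,d}$. Let $Y\subset X$ have dimension $m$ and let $\varepsilon>0$. By
the Hahn--Banach theorem and the compactness of the unit sphere of $Y$, there
are $f_1,\dots,f_N\in X^*$ of norm one such that
$\|y\|\le(1+\varepsilon)\max_i|f_i(y)|$ for $y\in Y$. The projection provided
by Theorem \ref{proj} satisfies
$$
\|P\|\le(1+\varepsilon)\max_i\|f_i\circ P\|
\le(1+\varepsilon)(\delta+\varepsilon).
$$
Hence $\lambda_\K(m)\le\delta$.

Suppose now that the columns of $U\in\K^{m\times d}$ form a maximal ETF, so
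that $UU^*=\frac dm{\rm I}_m$. Let $Y\subset\ell_\infty^d$ be the range of
$\Gamma:=U^*U$. It has dimension $m$, and $\Gamma$ acts on it as multiplication
by $d/m$. The diagonal entries of $\Gamma$ equal $1$, and the others have a
common modulus $\varphi$. From
$d+d(d-1)\varphi^2=\tr\Gamma^2=d^2/m$ we find
$\varphi^2=\frac{d-m}{m(d-1)}>0$. Therefore all entries of
$$
E:={\rm I}_d+\varphi^{-1}(\Gamma-{\rm I}_d)
$$
have modulus one, and $E$ acts on $Y$ as multiplication by
$1+\frac{d-m}{m\varphi}=\frac{d\delta}m$. Any projection $P$ of
$\ell_\infty^d$ onto $Y$ has trace $m$, so
$$
d\delta=\tr(EP)\le\sum_{i,j=1}^d|P_{ij}|
\le d\max_i\sum_{j=1}^d|P_{ij}|=d\,\|P\| .
$$
Thus $\lambda_\K(m)\ge\lambda(Y,\ell_\infty^d)\ge\delta$.
\hfill$\square$

\bigskip
Three unit vectors at angles of $120^\circ$ form a maximal ETF in $\R^2$, which
gives the Gr\"unbaum conjecture. Maximal ETFs also exist in $\R^3$, $\R^7$ and
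$\R^{23}$ \cite{LS}, and in many complex dimensions \cite{FM}. So we recover
the exact values obtained in \cite{DL}.

\begin{thm}
We have
$$
\lambda_\R(2)=\tfrac43,\qquad\lambda_\R(3)=\tfrac{1+\sqrt5}2,\qquad
\lambda_\R(7)=\tfrac52,\qquad\lambda_\R(23)=\tfrac{14}3,
$$
and $\lambda_\C(m)=\frac1m\left(1+(m-1)\sqrt{m+1}\right)$ for $2\le m\le17$ and
for $m=19,24,28,35,48$.
\end{thm}

As noted in \cite{DL}, the last formula would hold in all dimensions if
Zauner's conjecture \cite{Z} on the existence of complex maximal ETFs is true.

\begin{thebibliography}{99}

\bibitem{B} G. Basso, \textit{Computation of maximal projection constants},
J. Funct. Anal. 277/10 (2019), 3560--3585.

\bibitem{BC} B. Bukh, C. Cox, \textit{Nearly orthogonal vectors and small
antipodal spherical codes}, Isr. J. Math. 238 (2020), 359--388.

\bibitem{CLe} B. L. Chalmers, G. Lewicki, \textit{Three-dimensional subspace of
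$l_\infty^{(5)}$ with maximal projection constant}, J. Funct. Anal. 257 (2009),
553--592.

\bibitem{CL} B. L. Chalmers, G. Lewicki, \textit{A proof of the Gr\"unbaum
conjecture}, Studia Math. 200 (2010), 103--129.

\bibitem{DL} B. Der\k{e}gowska, B. Lewandowska, \textit{A simple proof of the
Gr\"unbaum conjecture}, J. Funct. Anal. 285/2 (2023), 109950; arXiv:2206.09454.

\bibitem{DL2} B. Der\k{e}gowska, B. Lewandowska, \textit{From Sidelnikov-Welch
bounds to projection constants}, arXiv:2609.29422 (2026).

\bibitem{FM} M. Fickus, D. G. Mixon, \textit{Tables of the existence of
equiangular tight frames}, arXiv:1504.00253 (2015).

\bibitem{FS} S. Foucart, L. Skrzypek, \textit{On maximal relative projection
constants}, J. Math. Anal. Appl. 447/1 (2017), 309--328.

\bibitem{G} B. Gr\"unbaum, \textit{Projection constants}, Trans. Amer. Math.
Soc. 95 (1960), 451--465.

\bibitem{K} T. Kobos, \textit{Spaces with the maximal projection constant
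revisited}, arXiv:2505.24526 (2025).

\bibitem{KLL} H. K\"onig, D. R. Lewis, P.-K. Lin, \textit{Finite dimensional
projection constants}, Studia Math. 75/3 (1983), 341--358.

\bibitem{KT} H. K\"onig, N. Tomczak-Jaegermann, \textit{Norms of minimal
projections}, J. Funct. Anal. 119/2 (1994), 253--280.

\bibitem{KMMP} H. Kumar, B. Mohar, S. A. Mojallal, S. Pragada,
\textit{Stability of maximal relative projection constants}, arXiv:2609.03200
(2026).

\bibitem{LS} P. W. H. Lemmens, J. J. Seidel, \textit{Equiangular lines},
J. Algebra 24 (1973), 494--512.

\bibitem{S} V. Sivashankar, \textit{Upper bound on the $k$-th eigenvalue of a
graph}, arXiv:2603.28738 (2026).

\bibitem{STW} V. Sivashankar, Q. Tang, T. Wakhare, \textit{Graph eigenvalues
and projection constants}, arXiv:2608.02429 (2026).

\bibitem{WS} H. Wolkowicz, G. P. H. Styan, \textit{Bounds for eigenvalues using
traces}, Linear Algebra Appl. 29 (1980), 471--506.

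\bibitem{Z} G. Zauner, \textit{Quantendesigns: Grundz\"uge einer
nichtkommutativen Designtheorie}, Ph.D. thesis, University of Vienna, 1999.

\end{thebibliography}
\end{document}
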